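# Growing Integer and Fractional Quantum Hall States of Dipolar Fermions in Polynomial Time by Spin-Flip Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that pulses of a spatially uniform magnetic field can convert a trapped Fermi sea of $N$ magnetic atoms into the $\nu=1$ quantum Hall state, or into the $\nu=1/3$ Laughlin state. All angular momentum is supplied by the dipolar interaction. Pairs of atoms are taken from the sea, spun up in spare Zeeman levels, and attached to a growing droplet, with each transfer reduced to a two-level problem. For every $N$ divisible by four, the duration is proven to be polynomial in $N$ and in the inverse error. For all other even $N$, inversion symmetry forbids the conversion.

---

A quantum Hall droplet of neutral atoms has to receive its circulation from outside. In a harmonic trap, $N$ fermions in the Laughlin state [1] at filling $\nu=1/q$ carry the angular momentum $\hbar qN(N-1)/2$, while a cold Fermi sea carries almost none. Rotating the trap supplies the difference only very close to the centrifugal limit [2], and the fractional states realized with cold atoms so far contain two or three particles [3–5]. A central question is therefore how the cost of preparation grows with $N$.

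Several proposals avoid the rotation. Angular momentum can be inserted with Raman beams [6], and bosonic Laughlin states can be grown particle by particle [7,8] or pumped from a condensate [9]. These schemes use spatially structured fields and short-range interactions, and their behavior at large $N$ is inferred from estimates and numerics. Dipolar collisions need no structured field, since they convert spin into orbital motion. This Einstein–de Haas effect can be made resonant by a static or oscillating field [10,11]. Peter, Griesmaier, Pfau, and Büchler [12] proposed to pump a dipolar Fermi gas to $\nu=1$ with about $N/2$ adiabatic field sweeps. They simulated one sweep for up to eight atoms, but gave no bound on the avoided crossings of later sweeps or larger systems. For $\nu<1$, they pointed to the correlated dipolar ground states at higher angular momentum.

Here we prove that dipolar spin flips reach both the $\nu=1$ state and the $\nu=1/3$ Laughlin state, to any accuracy and in polynomial time. To our knowledge, no guarantee for general $N$ was available for this route, even at $\nu=1$. The additional resource is the large spin of magnetic atoms. Spare Zeeman levels isolate one pair, which can then be given a large angular momentum in steps of $2\hbar$ without disturbing the other atoms.

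We consider $N$ fermions of spin $F\ge 9/2$ in an isotropic two-dimensional harmonic trap with Hamiltonian $H_0$, and use oscillator units. An orbital is labeled by its numbers of right and left circular quanta, $p=(p_+,p_-)$. It has energy $p_++p_-+1$ and angular momentum $p_+-p_-$. The orbitals with $p_-=0$ form the lowest Landau level (LLL). The interaction is

$$V=C_{\rm dd}\sum_{i<j}\Big[4f_0S_i^zS_j^z-\big(f_0S_i^+S_j^-+3f_2S_i^-S_j^-+\text{h.c.}\big)\Big],\tag{1}$$

$$f_0=\frac{1}{(r^2+a^2)^{3/2}},\qquad f_{\pm2}=\frac{(x\pm iy)^2}{(r^2+a^2)^{5/2}},$$

where $(x,y)=\boldsymbol r_i-\boldsymbol r_j$. For $F=1/2$ and $a=0$ this is the interaction of Ref. [12], and as in that work we neglect contact interactions. We keep an arbitrary fixed core radius $0<a\le1$, because the attractive channels of the bare $1/r^3$ potential have no ground state.

The only controls are short pulses of a uniform magnetic field. A pulse applies the same unitary $u$ to the $2F+1$ levels of every atom. Any $u$ can be generated from a transverse field and a quadratic Zeeman shift, as demonstrated for cesium with a light-induced shift [13]. Between pulses, the gas evolves under $H_0+V$.

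As in Ref. [12], we start from an unpolarized two-component gas. Order the orbitals $p_1,p_2,\dots$ by energy, and within a shell by decreasing angular momentum, so that $p_1=(0,0)$ and $p_2=(1,0)$. In the Fermi sea $\Phi_n$, two Zeeman levels each fill $p_1,\dots,p_n$. The target is the normalized, spin-polarized state

$$\Psi_N\propto\prod_{i<j}(z_i-z_j)^q\,e^{-\sum_i|z_i|^2/2},\qquad q=1\text{ or }3,\tag{2}$$

with $z_i=x_i+iy_i$. Our result is the following.

*Let $N$ be divisible by four, and let $0<\epsilon<1$ and $C_{\rm dd}>0$. There is a pulse sequence that takes $\Phi_{N/2}$ to within $\epsilon$ of $\Psi_N$ in norm, up to a phase, in a time*

$$T\le \operatorname{poly}(N,1/\epsilon)\,\big(1+1/C_{\rm dd}\big).\tag{3}$$

*The number of pulses is polynomial in $N$, $1/\epsilon$, and $C_{\rm dd}^{\pm1}$. For $N\equiv2 \pmod 4$, every pulse sequence gives zero overlap with $\Psi_N$.*

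Below, "polynomial" means bounded by a polynomial in $N$ and $1/\epsilon$. Its coefficients, and all constants $c>0$, depend only on $F$ and $a$.

The last statement follows from the inversion $\boldsymbol r_i\to-\boldsymbol r_i$, which commutes with $H_0+V$ and with the pulses. The sea is even, since every orbital is doubly occupied. The target has parity $(-1)^{qN(N-1)/2}$.

The dependence on $C_{\rm dd}$ in (3) is also optimal at weak coupling. Without $V$, the pulses conserve $H_0$, whose value differs in the two states, and $V$ changes the state by at most $\|V\|T$. The linear sweeps of Ref. [12], by comparison, need a time proportional to $1/C_{\rm dd}^2$.

The elementary operation of our scheme is a single resonant spin-flip channel. Let $Q$ move two atoms from levels $(\alpha,\beta)$ to levels $(\gamma,\delta)$. For four distinct levels, $Q=|\gamma\delta\rangle\langle\alpha\beta|+|\delta\gamma\rangle\langle\beta\alpha|$. For a polarized pair, $Q=|\gamma\gamma\rangle\langle\alpha\alpha|$ with $\gamma\ne\alpha$. Define $\mathcal Y_\mu=\sum_{i<j}f_\mu Q_{ij}$ for $\mu=0,\pm2$. Let $Y_\tau$ be the part of $\mathcal Y_\mu$ that changes the total numbers of circular quanta by $\tau=(\tau_+,\tau_-)$, where $\tau_+-\tau_-=\mu$. We call

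$$\exp\!\big[-i\theta\,(e^{i\chi}Y_\tau+\text{h.c.})\big]\tag{4}$$

a *gate*. The operator in parentheses has norm at most $b=N^2/a^3$. We show in the supplementary material that pulses reproduce any product of polynomially many gates with polynomial angles, within the time (3). It therefore suffices to build the protocol from gates.

The motion of a pair separates into a center-of-mass oscillator state $M$ and a relative oscillator state $k$. In this basis, $Y_\tau$ sends $|M,k\rangle_{\alpha\beta}$ to $w_\tau(k)|M,k+\tau\rangle_{\gamma\delta}$. The amplitudes obey (see supplementary material)

$$|w_\tau(k)|\ge c\,(k_++k_-+2)^{-5/2}\tag{5}$$

for $\tau=(0,0)$ or $(1,1)$, for $\tau=(2,0)$ if $k_-=0$, and for $\tau=(0,2)$ if $k_+=0$. The reverse transitions have the conjugate amplitudes.

If only one pair occupies the levels involved, a gate with $\theta=\pi/(2|w_\tau|)$ is an exact $\pi$ pulse. By alternating between *carrier* levels and empty *relay* levels, the pair can thus be moved along any chain of these transitions, as in sideband state synthesis [14]. A final gate with $\tau=0$ returns it to the carrier if necessary. We call such a product of gates a *ladder*.

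Gates can also be combined into new Hamiltonians. Call a Hermitian operator $G$ of polynomial norm *available* if gates approximate $e^{-itG}$ in operator norm, with their number and angles polynomial in $N$, $|t|$, and the inverse error. Three standard rules apply [15]:

1. If $U$ is a polynomial product of gates and $G$ is available, so is $UGU^\dagger$.
2. A real combination of polynomially many available operators, with polynomial coefficients, is available. This is the Trotter formula.
3. If $G$ and $G'$ are available, so is $i[G,G']$. This follows from $e^{-isG}e^{-isG'}e^{isG}e^{isG'}=e^{-s^2[G,G']}+O\big(s^3(\|G\|+\|G'\|)^3\big)$.

We nest these rules only a fixed number of times, so all costs remain polynomial.

A ladder acts in an uncontrolled way when several pairs are present. We remove this problem by phase cycling, which is known from multiple-quantum NMR [16]. Let $G=UXU^\dagger$, where $U$ is a ladder and $X=Y_0+Y_0^\dagger$. Suppose that $\Lambda$ has integer eigenvalues, and that $[\Lambda,Y_\tau]=\lambda Y_\tau$ for each channel in $U$ and $X$, with a polynomial constant $\lambda$ depending on the channel. Conjugation with $e^{i\vartheta\Lambda}$ then only shifts the phases $\chi$. Each gate changes $\Lambda$ by at most $|\lambda|N/2$, so $G$ changes it by less than some polynomial integer $J$. Hence

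$$\bar G=\frac1J\sum_{j=1}^{J}e^{2\pi ij\Lambda/J}\,G\,e^{-2\pi ij\Lambda/J}\tag{6}$$

is available, and it is exactly the part of $G$ that conserves $\Lambda$. We will choose $\Lambda$ such that the Pauli principle leaves only two states in the relevant sector. Atoms in other Zeeman levels are spectators and are not counted in $\Lambda$.

Our first aim is to remove the top pair from a sea $\Phi_n$ in levels $(\alpha,\beta)$. Take an empty carrier $(\gamma,\delta)$ and an empty relay $(\gamma',\delta')$, and let $X$ flip $(\alpha,\beta)\leftrightarrow(\gamma,\delta)$. The ladder $U$ takes $|0,2p_n\rangle_{\gamma\delta}$ to $|0,0\rangle_{\gamma\delta}$, first by steps $(-1,-1)$ and then by steps $(-2,0)$ or $(0,-2)$.

The function $e(p)=N(p_++p_-)+p_-$ increases strictly along $p_1,\dots,p_n$ and is larger on all other orbitals. With $N_\alpha$ the population of level $\alpha$, we set

$$\Lambda=\sum_{\text{atoms}} e(p)+e(p_n)\,(N_\gamma+N_\delta)+\big[e(p_n)+1\big](N_{\gamma'}+N_{\delta'}).\tag{7}$$

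All gates preserve the conditions $N_\alpha+N_\gamma+N_{\gamma'}=N_\beta+N_\delta+N_{\delta'}=n$ and $N_\alpha=N_\beta$.

To minimize $\Lambda$, the $n$ atoms in $\alpha,\gamma,\gamma'$ must fill $p_1,\dots,p_{n-1}$ in $\alpha$. The last one occupies either $p_n$ in $\alpha$ or $(0,0)$ in $\gamma$. The same holds for $\beta,\delta,\delta'$. Because $N_\alpha=N_\beta$, the minimum is attained by exactly two states,

$$\Phi_n\qquad\text{and}\qquad\Phi_{n-1}\otimes|0,0\rangle_{\gamma\delta}.$$

They span an invariant subspace of $\bar G$. The diagonal elements vanish, since $G$ changes $N_\alpha$. As $U$ acts trivially on $\Phi_n$, the off-diagonal element $g$ has modulus $w_0(2p_n)$ times the amplitude of $|0,2p_n\rangle$ in a pair with both atoms in $p_n$. For $p=p_n$ this gives

$$|g|^2=w_0(2p)^2\prod_{\pm}4^{-p_\pm}\binom{2p_\pm}{p_\pm}\ge\frac{w_0(2p)^2}{(2p_++1)(2p_-+1)}.\tag{8}$$

Evolution under $\bar G$ for the polynomial time $\pi/(2|g|)$ exchanges the two states exactly. We call this the *sea step*.

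Next we attach a polarized pair to a droplet in level $\alpha$, so as to pass from $\Psi_{n-2}$ to $\Psi_n$. Connecting consecutive Laughlin states at fixed angular momentum follows the idea of Dutta and Mueller [8]. All atoms involved now stay in the LLL, and we write $|M,m\rangle$ for a pair with relative angular momentum $m$.

The largest $m$ that occurs in $\Psi_n$ is $l=q(2n-3)$. Let $X$ flip $\alpha\alpha\leftrightarrow\gamma\gamma$. Let $U$ lower $|0,l\rangle_\gamma$ to $|0,1\rangle_\gamma$ by steps $(-2,0)$, using a relay $\gamma'$. Run in reverse, these steps insert the angular momentum through dipolar relaxation.

Let $L$ be the total angular momentum in the three levels and $P=(N_\gamma+N_{\gamma'})/2$. We choose $\Lambda=L+(l-1)P+N_{\gamma'}$. The relevant sector has $n$ atoms in the LLL, even $N_\gamma$ and $N_{\gamma'}$, and $\Lambda=q\binom n2$. Inserting $N_\alpha=n-2P$ gives the identity

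$$\Lambda-q\binom n2=\Big[L_\alpha-q\binom{N_\alpha}{2}\Big]+\big[L_\gamma+L_{\gamma'}-P\big]+N_{\gamma'}+2qP(P-1).\tag{9}$$

The second bracket is nonnegative, because $2j$ fermions in one level carry $L\ge\binom{2j}{2}\ge j$. For $q=1$ the first bracket is nonnegative as well. All four terms must then vanish, which leaves only

$$\Psi_n\qquad\text{and}\qquad\Psi_{n-2}\otimes|0,1\rangle_\gamma .\tag{10}$$

As before, $\bar G$ is off-diagonal on these two states. Its matrix element is $|g|=w_0(l)\,o_n$, where $o_n$ is the amplitude for removing the pair $|0,l\rangle$ from $\Psi_n$ and finding $\Psi_{n-2}$. We prove in the supplementary material that, for both values of $q$,

$$o_n^2\ge c\,n^{1/2-2q}.\tag{11}$$

This completes the *droplet step* for $q=1$.

For $q=3$, the role of the Pauli principle passes to the Haldane pseudopotential $V_1$ in level $\alpha$. Here $V_m$ is the sum over pairs of the projectors onto relative angular momentum $m$ [17]. A zero mode of $V_1$ is divisible by $\prod_{i<j}(z_i-z_j)^3$. It therefore has $L_\alpha\ge3\binom{N_\alpha}{2}$, with equality only for the Laughlin state. By (9), the zero modes in our sector are spanned by the two states (10). Let $\Pi$ project onto them.

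We now use the recently proven Laughlin gap, which is needed only for $q=3$: *for any number of fermions in the planar LLL, $V_1$ has no spectrum in $(0,1/25)$* [18]. (The constant has since been raised to $1/5$ [19].) A large term $\kappa V_1$ then confines the dynamics to the two states, as in the Zeno effect [20].

To quantify this, let $R$ be the inverse of $\kappa V_1$ on the range of $1-\Pi$ and zero otherwise, so that $\|R\|\le25/\kappa$. Let $\psi(t)=\Pi\psi(t)$ evolve under $\Pi\bar G\Pi$. Direct substitution gives

$$\big(i\partial_t-\kappa V_1-\bar G\big)\big(\psi-R\bar G\psi\big)=\bar GR\bar G\psi-R\bar G\,\Pi\bar G\psi .$$

Since $\|\bar G\|\le b$, the evolution under $\kappa V_1+\bar G$ differs from $\psi(t)$ by at most

$$50\,b\,(1+bt)/\kappa .\tag{12}$$

For $t=\pi/(2|g|)$, a polynomial $\kappa$ suffices.

Although $V_1$ is not the physical interaction, it can be built from spin flips. The supplementary material constructs an available operator $W$, using two empty helper levels, that preserves the sector and equals $V_1$ there to any inverse polynomial accuracy. Replacing $V_1$ by $W$ adds an error of at most $\kappa t\|W-V_1\|$. The operator $\kappa W+\bar G$ thus performs the droplet step for $q=3$.

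The full protocol uses nine Zeeman levels, labeled in any order. The sea occupies $(1,2)$ and the droplet grows in level 9. One cycle consists of five steps:

| Step | Operation | Auxiliary levels |
|---|---|---|
| 1 | Sea step from $(1,2)$ into $(3,4)$ | relay $(7,8)$ |
| 2 | Sea step from $(1,2)$ into $(5,6)$ | relay $(7,8)$ |
| 3 | Reverse sea step with $n=2$, from $(5,6)$ into $(3,4)$ | relay $(7,8)$ |
| 4 | Droplet step from level 3 into level 9 | relay 5, helpers 6, 7 |
| 5 | Droplet step from level 4 into level 9 | relay 5, helpers 6, 7 |

After step 2, the atoms in $(3,4)$ form a copy of $\Phi_1$, and step 3 turns it into $\Phi_2$. Levels 3 and 4 then each hold the orbitals $(0,0)$ and $(1,0)$, which is the pair $|0,1\rangle$ required in (10). At the end of the cycle, four atoms have moved from the sea to the droplet and levels 3 to 8 are empty again.

After $N/4$ cycles the state is $\Psi_N$. Errors of unitary steps add at most linearly. We may therefore allow an error $\epsilon/(3N)$ in each of the $5N/4$ steps, and $\epsilon/2$ for replacing the gates by pulses. This proves the result.

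Turning to experiments, the fermions $^{53}$Cr, $^{167}$Er, and $^{161}$Dy have $F=9/2$, $19/2$, and $21/2$, so each offers enough levels. The pulses need not be instantaneous. Since they commute with $H_0$, a pulse of length $t_p$ adds an error of at most $2\|V\|t_p$, and an inverse polynomial length is sufficient.

The result nevertheless concerns scaling in an ideal model. The degree of the polynomial in (3) is large and has not been optimized, and we do not claim that the sequence fits into present trap lifetimes. We have assumed an ideal initial Fermi sea, a harmonic trap, and no losses. For $q=3$, the duration of each droplet step depends on a number $o_n$ that we bound but do not evaluate. The argument also does not cover atoms with only two levels.

Within this model, a uniform field and the dipolar interaction suffice to reach both the integer and the fractional quantum Hall state at arbitrarily large $N$. The fractional state obtained is the Laughlin wave function itself, whether or not it is close to a ground state of the dipolar gas.

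---

## Supplementary material

**Pair amplitudes of the spin-flip channels**

In this section we prove (5). Let $\zeta=(z_1-z_2)/\sqrt2$ be the relative coordinate, so that $r^2=2|\zeta|^2$. With $|k|=k_++k_-$, we have $\langle k|r^2|k\rangle=2|k|+2$. Jensen's inequality and $a\le1$ give

$$w_0(k)=\langle k|f_0|k\rangle\ge(2|k|+3)^{-3/2}.$$

For $k=(m,0)$, the wave function is $\zeta^me^{-|\zeta|^2/2}/\sqrt{\pi m!}$. Using Jensen's inequality again,

$$w_{(2,0)}(k)=2\sqrt{(m+1)(m+2)}\,\big\langle m+2\big|(r^2+a^2)^{-5/2}\big|m+2\big\rangle\ge\frac{2\sqrt{(m+1)(m+2)}}{(2m+7)^{5/2}}.$$

The case $\tau=(0,2)$ is the mirror image.

For $\tau=(1,1)$ we write

$$f_0=\frac1{\sqrt{2\pi}}\int_0^\infty ds\,\sqrt s\,e^{-sa^2/2}\,e^{-s|\zeta|^2}.$$

In terms of the circular oscillator operators, $\zeta=\hat a_+^\dagger+\hat a_-$. The $SU(1,1)$ disentangling formula reads

$$e^{-s|\zeta|^2}=e^{-\frac{s}{1+s}\hat a_+^\dagger\hat a_-^\dagger}\,(1+s)^{-\hat a_+^\dagger\hat a_+-\hat a_-^\dagger\hat a_--1}\,e^{-\frac{s}{1+s}\hat a_+\hat a_-}.$$

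Expand the outer exponentials. Every contribution to the transition $k\to k+(1,1)$ contains an odd power of $-s/(1+s)$, so all have the same sign. The lowest one has modulus at least $s(1+s)^{-|k|-2}$. Restricting the integral to $s\le1/(|k|+2)$ yields (5).

**Pulse sequences for the gates**

Here we reduce the gates to pulses, using average Hamiltonian theory for multilevel atoms [21]. Free evolution between the pulses $u$ and $u^\dagger$ is generated by $H_0+V^u$, where $V^u=(u^{\otimes N})^\dagger Vu^{\otimes N}$.

We first show that each $\mathcal Y_\mu$ lies in the complex span of the $V^u$. This is a statement about one pair, so the coefficients do not depend on $N$. Averaging over diagonal $u$ with suitable phase factors isolates the terms with any prescribed change of the level populations.

Take two Zeeman quantum numbers $m_1$ and $m_2\ge m_1+3$, both different from $\pm F$. In (1), the change $(m_1,m_2)\to(m_1-1,m_2-1)$ arises only from $f_2S^-S^-$, and its reverse only from $f_{-2}S^+S^+$. The change $(m_1,m_2)\to(m_1-1,m_2+1)$ arises only from the exchange term with $f_0$. All three coefficients are nonzero. Permuting the levels then gives $\mathcal Y_\mu$ for any four distinct levels.

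For a polarized pair, apply the rotation $|\alpha\rangle,|\beta\rangle\to(|\alpha\rangle\pm|\beta\rangle)/\sqrt2$ and $|\gamma\rangle,|\delta\rangle\to(|\gamma\rangle\pm|\delta\rangle)/\sqrt2$. The rotated $Q$ contains $\frac12|\gamma\gamma\rangle\langle\alpha\alpha|$, which we isolate in the same way.

It follows that $\xi\mathcal Y_\mu+\text{h.c.}$ is a real combination of finitely many $V^u$ for every complex $\xi$. The spin operators in (1) are tensors of rank two, so their sum over the twelve tetrahedral rotations vanishes (compare [22]). Hence both $-V^u$ and zero are positive combinations of other $V^{u'}$. We conclude that $\xi\mathcal Y_\mu+\text{h.c.}$ is a convex combination of a bounded number of $V^u$ whenever $|\xi|\le cC_{\rm dd}$.

Now consider the auxiliary Hamiltonian

$$\tilde H(t)=H_0+\big[\eta\,e^{i\chi-i(\tau_++\tau_-)t}\,\mathcal Y_\mu+\text{h.c.}\big],\qquad 0<\eta\le cC_{\rm dd}.$$

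In the interaction picture, the bracket is $2\pi$-periodic and has norm at most $\eta b$. Its mean is $\eta(e^{i\chi}Y_\tau+\text{h.c.})$. The Dyson series shows that replacing it by its mean changes the propagator over one period by at most $(2\pi\eta b)^2$. Also, $e^{-2\pi iH_0}=1$.

A gate of angle $\theta>0$ is therefore obtained in the time $\theta/\eta$, with error at most $2\pi\eta b^2\theta$. We lower $\eta$ for each gate so that this time is a whole number of periods, and absorb the sign of $\theta$ into $\chi$. For a circuit of total angle $\Theta$, we take $\eta\le\min\{cC_{\rm dd},\,\epsilon/(8\pi b^2\Theta)\}$. The total error is then at most $\epsilon/4$, and the duration satisfies (3).

It remains to simulate $\tilde H(t)$. Divide each period into equal slices of length $\Delta t$. In each slice, run through the $V^u$ of the convex combination that equals $\tilde H-H_0$ at the start of the slice, for times proportional to their weights.

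The $f_\mu$ have bounded first and second derivatives. Hence there is a $\Gamma=O(N^2C_{\rm dd})$ such that

$$\|V^u\|\le\Gamma,\qquad\|[H_0,V^u]\phi\|\le\Gamma\,\|H_0^{1/2}\phi\|$$

for all $u$ and $\phi$. The same bounds hold for $\tilde H-H_0$.

Let $\phi(t)$ evolve under $\tilde H$ from the Fermi sea. The second bound gives $|d\langle H_0\rangle/dt|\le\Gamma\langle H_0\rangle^{1/2}$, and thus $\|H_0^{1/2}\phi\|\le N+\Gamma T$.

Compare the two evolutions of $\phi$ over one slice in the interaction picture. Their first-order terms would agree if $H_0$ and the phase of the drive were frozen, so they differ by $O\big(\Delta t^2\,\Gamma(N+\Gamma T)\big)$. The higher orders contribute at most $\Gamma^2\Delta t^2$. Summing over the slices gives the error

$$O\big(\Delta t\,\Gamma T\,(N+\Gamma T)\big).$$

This is below $\epsilon/4$ when $1/\Delta t$ is a suitable polynomial in $N$, $1/\epsilon$, and $C_{\rm dd}^{\pm1}$. Each slice contains a bounded number of pulses.

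**Overlap of consecutive Laughlin states**

In this section we prove (11). Let $\Delta_n=\prod_{i<j\le n}(z_i-z_j)$ and

$$Z_n=\int|\Delta_n|^{2q}\prod_{i=1}^n e^{-|z_i|^2}\,\frac{d^2z_i}{\pi},\qquad Z_0=1 .$$

The part of $\Delta_n^q$ with total degree $l$ in $z_1$ and $z_2$ is $(z_1-z_2)^q(z_1z_2)^{q(n-2)}$ times $\Delta_{n-2}^q$ in the remaining variables. The pair state $|0,l\rangle$ corresponds to the polynomial $\zeta^l/\sqrt{l!}$. Projecting onto it amounts to setting $z_1=-z_2=\zeta/\sqrt2$, which turns the prefactor into $\pm2^{q-l/2}\zeta^l$. Counting the $\binom n2$ pairs, we obtain

$$o_n^2=\binom n2\,2^{2q-l}\,l!\;\frac{Z_{n-2}}{Z_n}.\tag{S1}$$

We need an upper bound on $Z_n/Z_{n-1}$. Let $\langle\cdot\rangle$ denote the average with $|\Psi_n|^2$. By homogeneity, $v\equiv\langle|z_n|^2\rangle=1+q(n-1)/2$. Inserting a normalized Gaussian of variance $v$ for the last particle gives

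$$\frac{Z_{n-1}}{Z_n}=\Big\langle\frac1v\,e^{|z_n|^2-|z_n|^2/v}\prod_{j<n}|z_n-z_j|^{-2q}\Big\rangle .$$

Jensen's inequality and permutation symmetry imply

$$\ln\frac{Z_n}{Z_{n-1}}\le\frac{2q}{n}\big\langle\ln|\Delta_n|^2\big\rangle-v+1+\ln v .$$

Next, apply Hadamard's inequality to the matrix with entries $(z_i/\sqrt q)^j/\sqrt{j!}$, where $0\le j<n$. This yields the pointwise bound

$$|\Delta_n|^2\le q^{n(n-1)/2}\,e^{\sum_i|z_i|^2/q}\prod_{j<n}j!\,.$$

We combine the last two inequalities with $\sum_{j<n}\ln j!=\frac12n^2\ln n-\frac34n^2+O(n)$ and find

$$\ln\frac{Z_n}{Z_{n-1}}\le qn\ln(qn)-qn+\ln n+O(1).$$

By Stirling's formula, this means $Z_n/Z_{n-1}\le c^{-1}n^{q+1/2}\,[q(n-1)]!$.

We use this bound twice in (S1). Since $l=q(n-1)+q(n-2)$,

$$o_n^2\ge c\,n^{1-2q}\,2^{-l}\binom{l}{q(n-1)}\ge c'\,n^{1/2-2q}.$$

The last step holds because $q(n-1)$ differs from $l/2$ only by $q/2$.

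**Pseudopotential from spin flips**

Here we construct the operator $W$. The idea is that a pair with $m=1$ is the only polarized LLL pair whose relative angular momentum cannot be lowered by two.

Let $\sigma$ and $\sigma'$ be the helper levels. Let $Y$ flip $\alpha\alpha\to\sigma\sigma$ with $\tau=0$, and let $Y'$ flip $\sigma\sigma\to\sigma'\sigma'$ with $\tau=(-2,0)$. With $X'=Y'+Y'^\dagger$ and $s=a^3$, define

$$\tilde Y=\frac1{J'}\sum_{j=1}^{J'}e^{-ijsX'}\,Y\,e^{ijsX'},\qquad W=\frac{[\tilde Y^\dagger,\tilde Y]}{w_0(1)^2}.$$

For polynomial $J'$, the operators $\tilde Y+\tilde Y^\dagger$ and $i(\tilde Y-\tilde Y^\dagger)$ are available by rules 1 and 2. Their commutator is $2i[\tilde Y^\dagger,\tilde Y]$, so $W$ is available by rule 3.

Consider LLL states with empty helper levels. They are annihilated by $\tilde Y^\dagger$ and $X'$, while $Y$ creates exactly one pair $|M,m\rangle_\sigma$, with $m$ odd. The operator $X'$ annihilates this pair if $m=1$. For $m\ge3$ it couples the pair only to $|M,m-2\rangle_{\sigma'}$, with eigenvalues $\pm\Omega_m$, where $\Omega_m=w_{(2,0)}(m-2)\le1/s$.

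The blocks with different $(M,m)$ are orthogonal. Therefore, on these states,

$$W=V_1+\sum_{m\ge3}\frac{w_0(m)^2}{w_0(1)^2}\,\Big|\frac1{J'}\sum_{j=1}^{J'}e^{ijs\Omega_m}\Big|^2\,V_m .$$

In particular, $W$ preserves the sector of the droplet step.

The normalized geometric sum is at most $\pi/(J's\Omega_m)$ in modulus. In the sector we have $m\le L\le3n^2/2$, so $1/\Omega_m$ is polynomial by (5). Since $w_0(m)\le a^{-3}$ and $\sum_mV_m\le\binom n2$, it follows that

$$\|W-V_1\|\le\operatorname{poly}(N)/J'^2$$

on the sector. A polynomial $J'$ thus gives any inverse polynomial accuracy.

---

**References**

[1] R. B. Laughlin, Phys. Rev. Lett. **50**, 1395 (1983).

[2] N. R. Cooper, Adv. Phys. **57**, 539 (2008).

[3] J. Léonard *et al.*, Nature **619**, 495 (2023).

[4] P. Lunt *et al.*, Phys. Rev. Lett. **133**, 253401 (2024).

[5] J. Kwan *et al.*, arXiv:2606.12409.

[6] J. Zhang, J. Beugnon, and S. Nascimbene, Phys. Rev. A **94**, 043610 (2016).

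[7] F. Grusdt, F. Letscher, M. Hafezi, and M. Fleischhauer, Phys. Rev. Lett. **113**, 155301 (2014).

[8] S. Dutta and E. J. Mueller, Phys. Rev. A **97**, 033825 (2018).

[9] A. Tabarelli de Fatis, C. Weitenberg, A. Schnell, A. Eckardt, and I. Carusotto, arXiv:2606.15951.

[10] K. Gawryluk, M. Brewczyk, K. Bongs, and M. Gajda, Phys. Rev. Lett. **99**, 130401 (2007).

[11] K. Gawryluk, K. Bongs, and M. Brewczyk, Phys. Rev. Lett. **106**, 140403 (2011).

[12] D. Peter, A. Griesmaier, T. Pfau, and H. P. Büchler, Phys. Rev. Lett. **110**, 145303 (2013), arXiv:1302.1308.

[13] S. Chaudhury *et al.*, Phys. Rev. Lett. **99**, 163002 (2007).

[14] C. K. Law and J. H. Eberly, Phys. Rev. Lett. **76**, 1055 (1996).

[15] S. Lloyd, Phys. Rev. Lett. **75**, 346 (1995); Science **273**, 1073 (1996).

[16] W. S. Warren, S. Sinton, D. P. Weitekamp, and A. Pines, Phys. Rev. Lett. **43**, 1791 (1979).

[17] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983).

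[18] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026), github.com/openai/math, Sec. 7.

[19] Q. Gao, arXiv:2610.12700, Corollary 1.3.

[20] P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).

[21] S. Choi, N. Y. Yao, and M. D. Lukin, Phys. Rev. Lett. **119**, 183603 (2017).

[22] C. Read, E. Serrano-Ensástiga, and J. Martin, arXiv:2409.04974.
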